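\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
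\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\val}{val}

\title{Equivalued affine Springer fibers and wild ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct Hessenberg pavings of generalized (Witt-vector) affine Springer fibers for arbitrary connected reductive groups, with no restriction on the ramification or the residue characteristic. This extends theorems of Goresky--Kottwitz--MacPherson and of Chi. For Lie algebras the result covers every equivalued element whose connected centralizer lies in a Borel subgroup over a tame extension. This condition is automatic in very good residue characteristic $p\ge5$. It cannot be dropped in general: we exhibit an equivalued affine Springer fiber for $\mathrm{PGSp}_{32}$, in residue characteristic $2$, whose cohomology is not pure.
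\end{abstract}
\maketitle

\section{Introduction}
The affine Springer fiber of an element $\ga$ of a loop Lie algebra, introduced by Kazhdan and Lusztig \cite{KL}, records the parahoric subalgebras of a given type that contain $\ga$. These spaces are usually very singular, but their cohomology is under control when $\ga$ is \emph{equivalued}. For split groups over $k((\varpi))$, with the order of the Weyl group invertible in $k$, Goresky, Kottwitz and MacPherson \cite{GKM} paved the equivalued fibers by iterated affine space bundles over smooth Hessenberg varieties, which makes their cohomology pure. Oblomkov and Yun \cite[\S5.4]{OY} treated homogeneous elements in quasi-split groups over $\mathbb C((\varpi))$. Recently Chi \cite{Chi26} carried the theory over to the Witt-vector affine Springer fibers of \cite{Chi24}. The main result there, \cite[Theorem 5.2]{Chi26}, concerns a representation of a tamely ramified group $G$ and a vector with good reduction at a tame point of the building. Its application to equivalued elements, \cite[Corollary 5.6]{Chi26}, has three hypotheses: $G$ is tamely ramified, its split form over the residue field is root-smooth and coroot-unramified, and the centralizer of $\ga$ splits over a tame extension.

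In this paper we remove the first two hypotheses and show that the third can be weakened but not removed. Our main result, Theorem \ref{thm:main}, holds for every connected reductive group, every point of the building and every real depth, and it contains \cite[Theorem 5.2]{Chi26}. Corollary \ref{cor:ASF} deduces a Hessenberg paving, for any $G$ and any residue characteristic $p$, whenever $\ga$ is equivalued and \emph{relatively tame}. This means that its connected centralizer lies in a Borel subgroup defined over a tame extension. All equivalued elements are relatively tame if $G$ is tame and $p$ is not a torsion prime for $G$, and also if $G$ is arbitrary and $p\ge5$ is very good. The corollary also covers elements with stable reduction in good characteristic, whose centralizers may be wild even when $G$ is split. One might then expect every equivalued affine Springer fiber to be pure. Theorem \ref{thm:counter} shows that this is false for $p=2$, in both mixed and equal characteristic. We do not know whether there is such an example for odd $p$.

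The tower of bundles in the proof of Theorem \ref{thm:main} is that of \cite{GKM}, as adapted in \cite{Chi26}. What has to be replaced is the passage to a tame extension over which the group is split and the point is hyperspecial. We work instead with affine root groups over the ground field, and define good vectors by means of the Moy--Prasad quotients alone. A classical closed orbit lemma takes the place of the dual Chevalley theorem used in \cite{Chi26}; see \cite{ST} for a thorough study of closed coadjoint orbits. The counterexample uses a version over an imperfect field of Kato's bijection \cite{Kato} between the symplectic Lie algebra and the exotic representation in characteristic $2$ (see also \cite{AHS}). It is moved to mixed characteristic by an explicit instance of the method of close fields, which is developed for affine Springer fibers in \cite{BI}.

In \S\ref{sec:git} we prove two lemmas from invariant theory, and in \S\ref{sec:BT} we recall what we need about reductive groups over local fields. Filtered representations and good vectors are introduced in \S\ref{sec:filtered}. The main theorem and its corollary are proved in \S\ref{sec:GASF}, and the counterexample is in \S\ref{sec:counter}.

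\section{Two criteria for the vanishing of unstable vectors}\label{sec:git}
\subsection{The setup}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $\sG$ be a connected reductive group over $k$. A vector in a representation of $\sG$ is \emph{unstable} if $0$ lies in the closure of its orbit. This is so if its weights for a maximal torus lie in an open half-space. A vector is \emph{stable} if its orbit is closed and its stabilizer is finite.

\subsection{Vectors fixed by a maximal torus}
The following fact is well known.
\begin{lem}\label{lem:closed}
A vector $\xi$ fixed by a maximal torus of $\sG$ has closed orbit. In particular, if it is unstable then it is zero.
\end{lem}
\begin{proof}
Let $\mathsf B$ be a Borel subgroup containing the torus. Then $\mathsf B\xi$ is an orbit of a unipotent group on an affine variety, so it is closed \cite[Proposition 4.10]{Borel}. Since $\sG/\mathsf B$ is complete, $\sG\cdot\mathsf B\xi$ is closed too.
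\end{proof}

\subsection{Stable vectors in graded Lie algebras}
Let $\sL$ be an adjoint simple group over $k$ with an action of the group scheme $\mu_m$, where $p$ may divide $m$. Let $\fl=\bigoplus_{i\in\bbZ/m}\fl_i$ be the resulting grading of its Lie algebra and put $\sL_0=(\sL^{\mu_m})^\circ$. Recall that the $\mu_m$-fixed points of a smooth affine group form a smooth group, whose Lie algebra is the fixed subalgebra \cite[Proposition A.8.10]{CGP}.

\begin{lem}\label{lem:stable}
Suppose that $p$ is good for $\sL$ and that $Y\in\fl_i$ is a stable vector for $\sL_0$. Then every homogeneous $\sL_0$-unstable $\xi\in\fl^*$ that vanishes on $[\fl,Y]$ is zero.
\end{lem}
\begin{proof}
Suppose $\xi\ne0$. The $\sL$-module $\fl^*$ is $\mathfrak{sl}_n\subset\mathfrak{gl}_n$ in type $A_{n-1}$ and is isomorphic to $\fl$ in the other types, and $\xi$ corresponds to a nilpotent element. Since $p$ is good, the stabilizer $\mathsf C$ of $\xi$ in $\sL$ is smooth and the orbit of $\xi$ contains $k^\times\xi$; see \cite[\S2]{Jan}. Thus the stabilizer $\widetilde{\mathsf C}$ of the line $k\xi$ in $\Aut(\sL)$ is an extension of $\bbG_m$ by a smooth group, and is smooth. The action of $\mu_m$ factors through $\widetilde{\mathsf C}$.

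Fix an $\Aut(\sL)$-invariant norm on cocharacters. Kempf \cite{Kempf} attaches to the unstable line $k\xi$ a canonical proper parabolic subgroup $\mathsf Q\subset\sL$. It is normalized by $\widetilde{\mathsf C}(k)$, hence by the smooth group $\widetilde{\mathsf C}$. So $\mathsf Q$ is $\mu_m$-stable and contains $\mathsf C$. Our hypothesis says that $Y\in\Lie\mathsf C$, whence $Y\in\Lie\mathsf Q$.

Let $\mathsf U$ be the unipotent radical of $\mathsf Q$. Choose a maximal torus of $\mathsf Q$ and let $\la$ be the sum of the coroots of the roots in $\mathsf U$. Then $\mathsf Q$ is the parabolic subgroup defined by $\la$. The image of $\la$ in $\mathsf Q/\mathsf U$ is central and independent of the choice, so it is fixed by $\widetilde{\mathsf C}$. Hence $\mu_m$ acts on $\mathsf R=\la(\bbG_m)\mathsf U$, and trivially on $\mathsf R/\mathsf U$. The homomorphism $\mathsf R^{\mu_m}\to\mathsf R/\mathsf U$ of smooth groups is surjective on Lie algebras, so $\mathsf R^{\mu_m}$ contains a maximal torus of $\mathsf R$. After conjugating by $\mathsf U$ we may therefore assume that $\la$ takes values in $\sL_0$.

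Now $\lim_{c\to0}\Ad(\la(c))Y$ exists. It lies in the closed orbit $\sL_0Y$ and is fixed by $\la(\bbG_m)$. This contradicts the finiteness of the stabilizer of $Y$.
\end{proof}

\section{Review of Bruhat--Tits and Moy--Prasad theory}\label{sec:BT}
Our references for this section are \cite{BT1,BT2,MP} and \cite[\S13.2]{KP}. A summary that includes the wild case is in \cite[\S2]{Fin}.

\subsection{Local fields and reductive groups}
Let $F$ be a complete discretely valued field with residue field $k$, of characteristic $0$ or $p$. Let $\cO$ be its ring of integers, $\varpi$ a uniformizer and $[\,\cdot\,]\colon k\to\cO$ the Teichm\"uller map. On all algebraic extensions of $F$ we use the valuation with $\val(\varpi)=1$.

Let $G$ be any connected reductive group over $F$. It is quasi-split. Let $S$ be a maximal split torus, with centralizer $T$ and normalizer $N$. Let $H$ be the adjoint group of $G$ and $T_{\ad}$ the image of $T$ in $H$. We write $\fg$ and $\fh$ for the Lie algebras of $G$ and $H$ over $F$, and $X\mapsto X_{\ad}$ for the map $\fg\to\fh$. The two groups have the same root groups $U_a$ and the same root spaces $\fh_a$, where $a$ runs over the relative roots.

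We have $H=\prod_i\Res_{F_i/F}H_i$ with $H_i$ absolutely simple. We call $G$ \emph{essentially tame} if each $H_i$ splits over a tame extension of $F_i$. This always holds for $p\ge5$.

Let $\cB$ be the extended building of $G$ and $\cA$ the apartment of $S$. We fix a Chevalley--Steinberg system and an origin in $\cA$ above the special point that it defines, so that $\cA=X_*(S)_\bbR$.

\subsection{Affine roots}\label{subsec:roots}
Let $a$ be a relative root and let $E$ be the field of definition of an absolute root $\alpha$ restricting to $a$. Then $\fh_a$ is a line over $E$, on which $Y\in\Lie T_{\ad}$ acts by $d\alpha(Y)\in E$. We recall the \emph{depth} at $x\in\cA$ of a root vector $b$, and attach to $b$ a curve $u\colon\mathbb A^1_F\to G$.
\begin{itemize}
\item If neither $2a$ nor $a/2$ is a root, then $U_a(F)=E=\fh_a$. The depth of $b$ is $\val(b)+a(x)$, and $u(c)=cb$.
\item If $2a$ is a root, then $E$ has an involution and $U_a(F)=\{(b,z)\in E^2\mid z+\bar z=b\bar b\}$. Fix $\delta\in E$ of maximal valuation subject to $\delta+\bar\delta=1$. The depth of $b\in\fh_a=E$ is $\val(b)+\frac12\val(\delta)+a(x)$, and $u(c)=(cb,c^2\delta b\bar b)$.
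\item In the same situation $\fh_{2a}=\{b\in E\mid b+\bar b=0\}$. The depth of $b\in\fh_{2a}$ is $\val(b)+2a(x)$, and $u(c)=(0,cb)$.
\end{itemize}
In the last case the bracket $\fh_{2a}\times\fh_{-a}\to\fh_a$ is multiplication in $E$, up to sign and conjugation, as one sees in $\mathfrak{su}_3$. So depths add under this bracket.

The \emph{affine roots} are the depth functions on $\cA$ of the nonzero root vectors. For each affine root $\psi$, with gradient $a$, we fix a root vector $X_\psi$ of depth $\psi$ and write $u_\psi$ for its curve. Then $u_\psi$ has derivative $X_\psi$ at $0$, and $hu_\psi(c)h^{-1}=u_\psi(a(h)c)$ for $h\in S$.

\subsection{Moy--Prasad filtrations}
For $x\in\cB$ let $\cG_x$ be the parahoric group scheme, $\bfP_x=\cG_x(\cO)$, and let $\bfP_{x+}=\bfP_{x,0+}$ be its pro-unipotent radical and $\sG_x$ its reductive quotient. For $H$ we write $\cH_x$ and $\sH_x$. If $x\in\cA$, then $S$ reduces to a maximal torus of $\sG_x$. We will use the extension principle \cite[\S1.7]{BT2}: a morphism between the generic fibers of smooth affine $\cO$-schemes that preserves $\cO$-points extends over $\cO$.

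The depth of $Y\in\Lie T_{\ad}$ is $\min_\alpha\val d\alpha(Y)$, where $\alpha$ runs over the absolute roots. For $x\in\cA$ and $r\in\bbR$, the Moy--Prasad lattice $\fh_{x,r}$ is spanned by the $S$-weight vectors of depth at least $r$ at $x$. These lattices extend equivariantly to the building. We have $\fh_{x,0}=\Lie\cH_x$ and $[\fh_{x,r},\fh_{x,s}]\subset\fh_{x,r+s}$, and $\cH_x(\cO)$ acts on $\fh_x(r)=\fh_{x,r}/\fh_{x,r+}$ through $\sH_x$. As usual, the index $r+$ denotes the union over all larger indices.

For $r>0$ let $\bfP_{x,r}$ be the inverse image in $\bfP_{x+}$ of the Moy--Prasad group $H(F)_{x,r}$. This convention avoids the choice of a filtration on the possibly wild torus $T$. The groups $\bfP_{x,r}$ are normal in $\bfP_x$, they jump at a discrete set of $r$, and they equal $\bfP_{x+}$ for small $r$.

For $x,y\in\cA$ and $r\ge0$ put
\[\bfP_{x,y}=\bfP_x\cap\bfP_y,\qquad \Psi_r=\{\psi\mid\psi(x)=r,\ \psi(y)<0\}.\]
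The image $\sP$ of $\bfP_{x,y}$ in $\sG_x$ is a parabolic subgroup. The product decompositions into root groups \cite[\S6.4]{BT1} show that $\bfP_{x,r}\subset\bfP_y$ for large $r$, and that for $r>0$ the map
\begin{equation}\label{eq:eta}
\eta\colon k^{\Psi_r}\longrightarrow N_r\coloneqq\bfP_{x,r}/\bfP_{x,r+}(\bfP_{x,r}\cap\bfP_y),\qquad(c_\psi)\longmapsto\prod_\psi u_\psi([c_\psi])
\end{equation}
is an isomorphism of perfect algebraic groups. By descending induction on $r$, every $h\in\bfP_{x,r}$ can be written as
\begin{equation}\label{eq:factor}
h=nb,\qquad n=\prod_{\psi(x)\ge r,\ \psi(y)<0}u_\psi([c_\psi]),\qquad b\in\bfP_{x,r}\cap\bfP_y,
\end{equation}
where the product is finite and ordered by increasing $\psi(x)$.

\subsection{Tame descent and periodic gradings}
The next two lemmas are needed only in \S\ref{subsec:Lie}.
\begin{lem}\label{lem:descent}
Let $F'/F$ be a finite tame extension with Galois group $\Gamma$, and put $\fh'=\fh\otimes_FF'$. The building of $H$ is the set of $\Gamma$-fixed points in that of $H_{F'}$, and at such a point $x$ we have $\fh_{x,r}=\fh\cap\fh'_{x,r}$.
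\end{lem}
\begin{proof}
The first assertion is Rousseau's theorem \cite{Prasad}. For the second we may take $x\in\cA$ and compare the formulas for the depth over $F$ and $F'$. We need only check that $\val(\delta)$ does not change. If $p\ne2$ it is zero. If $p=2$ then $[F':F]$ is odd, and averaging over $\Gal(EF'/E)$ turns a solution of $\delta+\bar\delta=1$ in $EF'$ into a solution in $E$ without lowering its valuation.
\end{proof}

The following description is due to Reeder and Yu \cite[\S4]{RY}, and to Fintzen \cite[\S4]{Fin} for all $p$. We prove it in the form that we need.
\begin{lem}\label{lem:grading}
Suppose that $G=H$ is absolutely simple and tamely ramified, with split form $\sL$ over $k$, and let $x\in X_*(S)_\bbQ$. For sufficiently divisible $m$ there are an action of $\mu_m$ on $\sL$ and isomorphisms $\fh_x(r)\cong\fl_{mr}$, for $r\in\frac1m\bbZ$, which respect brackets and are equivariant for a surjection $\sH_x\to\sL_0$.
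\end{lem}
\begin{proof}
Let $e$ be the degree of the splitting field, so that $H$ is the twist of its split form by a pinned action $\sigma$ of $\mu_e$. Take $m$ with $e\mid m$ and $mx\in X_*(S)$, and let $\pi$ be an $m$-th root of $\varpi$. Apply $\pi^{-mr}\Ad((mx)(\pi))$ to $\fh_{x,r}$, conjugate $\cH_x(\cO)$ by $(mx)(\pi)$, and reduce modulo $\pi$. This gives maps $\fh_x(r)\to\fl$ and $\cH_x(\cO)\to\sL(k)$, compatible with brackets and actions.

Since $p\nmid e$, the split Lie algebra over $\cO$ has a basis of simultaneous eigenvectors for $S$ and $\sigma$. A basis of $\fh_x(r)$ is given by the vectors $\pi^{jm/e}Y$, where $Y$ is a basis vector of weight $a$ with $\sigma(\zeta)Y=\zeta^{-j}Y$ and $a(x)+j/e=r$. Such a vector maps to the reduction of $Y$. Thus $\fh_x(r)$ maps isomorphically onto $\fl_{mr}$ for the action $\zeta\mapsto\Ad((mx)(\zeta))\sigma(\zeta^{-m/e})$ of $\mu_m$.

As $\sL\to\mathrm{GL}(\fl)$ is a closed immersion, we obtain a homomorphism $\sH_x\to\sL$. Its image preserves each $\fl_i$, so it lies in $\sL_0$. It is injective on a maximal torus, so its kernel is finite. Finally $\dim\sH_x=\dim\fh_x(0)=\dim\sL_0$.
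\end{proof}

\section{Filtered representations}\label{sec:filtered}
For a wild group, the Lie algebra of a parahoric need not be the intersection of $\fg$ with the corresponding lattice over a splitting field. We therefore use a notion of filtration that includes both.

\subsection{The setup}
\begin{defn}\label{def:filtered}
A \emph{filtered representation} of $G$ is a finite dimensional algebraic representation $(\rho,V)$ over $F$, with $\cO$-lattices $V_{x,r}$ for $x\in\cB$ and $r\in\bbR$, such that:
\begin{enumerate}
\item $V_{x,r}$ is decreasing and left continuous in $r$, and $V_{x,r+1}=\varpi V_{x,r}$;
\item $\rho(g)V_{x,r}=V_{gx,r}$ for $g\in G(F)$, and $\bfP_{x+}$ acts trivially on $V_x(r)\coloneqq V_{x,r}/V_{x,r+}$;
\item for $x\in\cA$ we have $V_{x,r}=\bigoplus_{\chi}(V_\chi\cap V_{0,r-\chi(x)})$, where the $V_\chi$ are the $S$-weight spaces.
\end{enumerate}
\end{defn}
By the extension principle $\cG_x$ acts on $V_{x,r}$, so $V_x(r)$ is an algebraic representation of $\sG_x$.

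The first example is $\fh$ with its Moy--Prasad lattices. Next, every representation $V$ can be filtered. Let $K/F$ be a finite Galois extension splitting $G$, and choose a lattice $\bbV\subset V\otimes_FK$ stable under the Chevalley model. For $x\in X_*(T)_\bbR$ consider the lattices
\[\bigoplus_{\chi\in X^*(T)}\{c\in K\mid\val(c)+\chi(x)\ge r\}\cdot\bbV_\chi.\]
They are permuted by $N(K)$. The element of the root group of $\alpha$ with parameter $c$ preserves them if $\val(c)+\alpha(x)\ge0$, and acts trivially on the graded quotients if the inequality is strict. So they extend equivariantly to the building of $G_K$. Restrict to $\cB$ and intersect with $V$. Since $\bfP_{x+}$ is contained in its analogue over $K$, the result satisfies Definition \ref{def:filtered}. The filtrations in \cite{GKM} and \cite[\S4]{Chi26} are of this kind.

For $x,y\in\cA$ let $F^t_yV_x(r)$ be the image of $V_{y,t}\cap V_{x,r}$ in $V_x(r)$. It is $\sP$-stable, and by (3) it is the sum of the weight spaces with $\chi(y-x)\ge t-r$.

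\subsection{First order expansions}
Let $\End(V)_{x,r}$ be the lattice of endomorphisms that map $V_{x,s}$ into $V_{x,s+r}$ for all $s$. For $x\in\cA$ it is the sum of its $S$-weight components. For an endomorphism $A$ of weight $a$ and $y\in\cA$, condition (3) gives
\begin{equation}\label{eq:shift}
A\in\End(V)_{x,r}\iff A\in\End(V)_{y,r+a(y-x)}.
\end{equation}

\begin{lem}\label{lem:first-order}
Write $\rho(u_\psi(c))=\sum_{j\ge0}c^jA_j$, so that $A_0=1$ and $A_1=d\rho(X_\psi)$. Then $A_j\in\End(V)_{x,j\psi(x)}$ for all $x\in\cA$. Consequently, for $r>0$ and $n$ as in \eqref{eq:factor},
\[\rho(n)^{\pm1}\equiv1\pm\sum_{\psi\in\Psi_r}[c_\psi]\,d\rho(X_\psi)\pmod{\End(V)_{x,r+}}.\]
\end{lem}
\begin{proof}
If $a$ is the gradient of $\psi$, then $A_j$ has weight $ja$. Choose $z\in\cA$ with $\psi(z)=0$. Since $u_\psi(1)\in\bfP_z$, the sum of the $A_j$ lies in $\End(V)_{z,0}$, and hence so does each $A_j$. Now apply \eqref{eq:shift}. The congruence follows by multiplying out.
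\end{proof}

For $r\ge0$ put $\fn_r=\fh_x(r)/F^0_y\fh_x(r)$. This is a representation of $\sP$ with basis $(X_\psi)_{\psi\in\Psi_r}$. For $r>0$ we use this basis to view \eqref{eq:eta} as an isomorphism $\eta\colon\fn_r\to N_r$. The next lemma is the only part of the Moy--Prasad isomorphism that we need, and it holds for every $G$.

\begin{lem}\label{lem:equivariant}
The map $\eta$ is $\bfP_{x,y}$-equivariant.
\end{lem}
\begin{proof}
Put $D=\End(\fh)/(\End(\fh)_{x,r+}+\End(\fh)_{y,0})$. Suppose that $h\in\bfP_{x,r}$ represents $\eta(X)$, and write $h=nb$ as in \eqref{eq:factor}. We have $\Ad(b)\in\End(\fh)_{y,0}$ and $\Ad(b)-1\in\End(\fh)_{x,0+}$. So Lemma \ref{lem:first-order} shows that
\[\Ad(h)=\Ad(b)+(\Ad(n)-1)\Ad(b)\]
has the same class in $D$ as $\ad(X)$. Both $\Ad\colon\bfP_{x,r}\to D$ and $\ad\colon\fn_r\to D$ are $\bfP_{x,y}$-equivariant, so it is enough to show that the latter is injective.

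The $X_\psi$ with $\psi\in\Psi_r$ have distinct weights, so we may treat them separately. If $a$ is the gradient of $\psi$ then $a(x-y)>r$. By \eqref{eq:shift} we need only check that $\ad(X_\psi)\notin\End(\fh)_{x,r+}$. If $a/2$ is a root, this holds because depths add under $\fh_a\times\fh_{-a/2}\to\fh_{a/2}$. Otherwise $a$ is conjugate to a simple relative root. As $H$ is adjoint, there is then an $F$-rational cocharacter $\mu$ of $T_{\ad}$ with $\langle a,\mu\rangle=1$. The element $d\mu(1)$ lies in $\fh_{x,0}$ and $[d\mu(1),X_\psi]=X_\psi$, which proves the claim.
\end{proof}

\subsection{Good vectors}
For $x\in\cB$ and $r\ge0$ put
\[\fg^V_{x,r}=\{X\in\fg\mid X_{\ad}\in\fh_{x,r},\ d\rho(X)\in\End(V)_{x,r}\}.\]
This $\cO$-module is $\bfP_x$-stable, and its elements map $V_x(s)$ to $V_x(s+r)$. For $x\in\cA$ it is the sum of its weight components. By Lemma \ref{lem:first-order}, the component of a root $a$ is spanned by the $X_\psi$ of gradient $a$ with $\psi(x)\ge r$. If $G=H$ and $V=\fh$, then $\fg^V_{x,r}=\fh_{x,r}$.

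\begin{defn}\label{def:good}
A vector $\bar v\in V_x(s)$ is \emph{good} if, for every $r\ge0$, the only $\sG_x$-unstable element of $V_x(s+r)^*$ that vanishes on $\fg^V_{x,r}\cdot\bar v$ is zero.
\end{defn}

\begin{rem}\label{rem:compare}
This is implied by the condition used in \cite{Chi26}. In the tame setting of that paper, \cite[Lemma 4.2]{Chi26} identifies the spaces $V_x(r)$ and $\fg_x(r)$ with the homogeneous pieces of a representation $\sV$ of the split form $\sG\supset\sG_x$ and of $\Lie\sG$. The hypothesis there is that no nonzero $\sG$-unstable element of $\sV^*$ vanishes on $\Lie(\sG)\cdot\bar v$. Let $\xi$ be an unstable linear form as in Definition \ref{def:good}. Since $\fg_{x,r}\subset\fg^V_{x,r}$, the extension of $\xi$ by zero to $\sV$ vanishes on $\Lie(\sG)\cdot\bar v$. It is $\sG$-unstable, so it is zero.
\end{rem}

\begin{lem}\label{lem:surjective}
Let $x,y\in\cA$, $t\le s$ and $r\ge0$. Let $\bar v\in V_x(s)$ be good, and let $w\in F^t_yV_x(s)$ lie in the $\sG_x$-orbit of $\bar v$. Then the vectors $X_\psi\cdot w$ with $\psi\in\Psi_r$ span
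\[M_r\coloneqq V_x(s+r)/F^t_yV_x(s+r).\]
\end{lem}
\begin{proof}
The vector $w$ is good as well. Let $\xi\in M_r^*$ vanish on all these vectors. The weights $\chi$ of $M_r$ satisfy $\chi(y-x)<t-s-r\le0$, so $\xi$ is unstable in $V_x(s+r)^*$. It suffices to show that $\xi(X\cdot w)=0$ for every $X\in\fg^V_{x,r}$ of some weight $a$, possibly zero. If $r+a(y-x)\ge0$, then $d\rho(X)$ preserves $V_{y,t}$ by \eqref{eq:shift}, so $X\cdot w\in F^t_yV_x(s+r)$. Otherwise $a$ is a root, and $X$ is a combination of vectors $X_\psi$ with $\psi\in\Psi_r$ or $\psi(x)>r$. Those of the second kind induce the zero map $V_x(s)\to V_x(s+r)$.
\end{proof}

\section{Generalized affine Springer fibers for arbitrary groups}\label{sec:GASF}
\subsection{Statement of the main result}
We regard $\bfP_x$ and its subgroups as perfect group schemes over $k$. The affine flag variety $\Fl_y=LG/L^+\cG_y$ is an increasing union of perfections of projective varieties; see \cite{Zhu,BS} in mixed characteristic and \cite{PR,Ric} in equal characteristic, where we also pass to the perfection. For a filtered representation $V$, a vector $v\in V$ and $t\in\bbR$, put
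\[\Fl_{y,v,t}=\{g\in\Fl_y\mid\rho(g)^{-1}v\in V_{y,t}\}.\]

Let $\sP$ be a parabolic subgroup of a reductive $k$-group $\sG$, and let $\sV'$ be a $\sP$-stable subspace of a representation $\sV$. A vector of $\sV$ defines a section of the bundle $\sG\times^\sP(\sV/\sV')$ on $\sG/\sP$. If this section is transverse to the zero section, its zero locus is a \emph{smooth Hessenberg variety}. It may be empty or disconnected. An \emph{affine space bundle} is a torsor under the perfection of a vector bundle. A \emph{Hessenberg paving} is an exhaustive filtration by closed, perfectly projective subschemes whose successive differences are disjoint unions of iterated affine space bundles over perfections of smooth Hessenberg varieties. Cohomology has coefficients in $\bbQ_\ell$ with $\ell\ne p$. It is \emph{pure} if each $H^i$ is pure of weight $i$ in Deligne's sense, weights being defined by descending to a finitely generated field. For an ind-scheme we pass to the limit over its projective pieces.

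\begin{thm}\label{thm:main}
Let $G$ be any connected reductive group over $F$ and let $V$ be a filtered representation. Let $v\in V$, $y\in\cB$ and $t\in\bbR$. Assume that
\begin{itemize}
\item[$(*)$] there are $x\in\cB$ and a real number $s\ge t$ such that $v\in V_{x,s}$ and the image $\bar v\in V_x(s)$ is good.
\end{itemize}
Then the intersections of $\Fl_{y,v,t}$ with the $\bfP_x$-orbits in $\Fl_y$ form a Hessenberg paving. In particular $\Fl_{y,v,t}$ has pure cohomology.
\end{thm}
By Remark \ref{rem:compare}, this contains \cite[Theorem 5.2]{Chi26}. The proof occupies the next three subsections.

\subsection{Stratification}
After a translation we may assume that $x,y\in\cA$. There are countably many $\bfP_x$-orbits in $\Fl_y$, and the closure of each is a finite union of orbits. So they can be ordered in such a way that each initial segment has closed union. Every orbit contains a point $n\bfP_y$ with $n\in N(F)$, and right multiplication by $n$ identifies $\Fl_{ny,v,t}$ with $\Fl_{y,v,t}$. Since $(*)$ does not involve $y$, it is enough to show that
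\[Z=\{g\in\bfP_x/\bfP_{x,y}\mid\rho(g)^{-1}v\in V_{y,t}\}\]
is an iterated affine space bundle over the perfection of a smooth Hessenberg variety $Z_{0+}$. Indeed, each $H^i_c(Z)$ is then of the form $H^{i-2d}(Z_{0+})(-d)$, which is pure of weight $i$, and purity follows from the long exact sequences of the filtration.

For $r>0$ put
\[\bfK_r=\bfP_{x,r}\bfP_{x,y},\qquad W_r=(V_{y,t}\cap V_{x,s})+V_{x,s+r}.\]
The element $n$ in \eqref{eq:factor} acts trivially on $V_{x,s}/V_{x,s+r}$ by Lemma \ref{lem:first-order}. Hence $\bfK_r$ preserves $W_r$, and we may define the closed subscheme
\[Z_r=\{g\in\bfP_x/\bfK_r\mid\rho(g)^{-1}v\in W_r\}.\]
We define $\bfK_{r+}$, $W_{r+}$ and $Z_{r+}$ for $r\ge0$ in the same way. The pair $(\bfK_r,W_r)$ jumps at only finitely many $r>0$, and $Z_r=Z$ for large $r$. It remains to study $Z_{0+}$ and the maps $Z_{r+}\to Z_r$.

Write $\bar g\in\sG_x$ for the image of $g\in\bfP_x$. Let $\cN_r$ and $\cM_r$ be the vector bundles $\sG_x\times^\sP\fn_r$ and $\sG_x\times^\sP M_r$ on $\sG_x/\sP$, with $M_r$ as in Lemma \ref{lem:surjective}. We use the same letters for their perfections and pullbacks.

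\subsection{Hessenberg varieties}
The scheme $\bfP_x/\bfK_{0+}$ is the perfection of $\sG_x/\sP$, and $Z_{0+}$ is the perfection of the zero locus of the section of $\cM_0$ defined by $\bar v$. On $\sG_x$ this section is the map $\bar g\mapsto\bar g^{-1}\bar v\in M_0$. At a zero $\bar g$, its differential sends $X\in\Lie\sG_x$ to the class of $-X\cdot\bar g^{-1}\bar v$. The vectors $X_\psi$ with $\psi\in\Psi_0$ lie in $\Lie\cG_x$, so this differential is surjective by Lemma \ref{lem:surjective}. Thus the zero locus is a smooth Hessenberg variety.

\subsection{The affine space bundles}
Let $r>0$. We have $\bfK_r/\bfK_{r+}=N_r$. By Lemma \ref{lem:equivariant} the rule
\[[\bar g,X]\cdot g\bfK_{r+}=g\,\eta(X)\,\bfK_{r+}\qquad(X\in\fn_r)\]
is well defined, and it makes $\bfP_x/\bfK_{r+}\to\bfP_x/\bfK_r$ a torsor under $\cN_r$. Let $Q_r$ be the restriction of this torsor to $Z_r$.

If $g$ represents a point of $Q_r$, then $\rho(g)^{-1}v$ has a class $m(g)$ in $W_r/W_{r+}=M_r$. By \eqref{eq:factor} and Lemma \ref{lem:first-order}, the group $\bfK_{r+}$ acts on $W_r/W_{r+}$ through its image $\sP$ in $\sG_x$. Hence $g\mapsto[\bar g,m(g)]$ is a morphism $\phi\colon Q_r\to\cM_r$ over $Z_r$. Its zero locus is $Z_{r+}$. For $X=\sum_{\psi\in\Psi_r}c_\psi X_\psi$, Lemma \ref{lem:first-order} gives
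\[m(g\,\eta(X))=m(g)-\sum_{\psi\in\Psi_r}c_\psi X_\psi\cdot\bar g^{-1}\bar v.\]
So $\phi$ is an affine map, whose linear part is a homomorphism of vector bundles $L_r\colon\cN_r\to\cM_r$ on $Z_r$. Since $Z_r$ maps to $Z_{0+}$, we have $\bar g^{-1}\bar v\in F^t_yV_x(s)$, and $L_r$ is surjective by Lemma \ref{lem:surjective}. Therefore $Z_{r+}\to Z_r$ is a torsor under the vector bundle $\ker L_r$. This proves Theorem \ref{thm:main}.\qed

\subsection{The case of Lie algebras}\label{subsec:Lie}
For $\ga\in\fg$ and a parahoric subgroup $\bfP=\bfP_y$, the affine Springer fiber is
\[X_{\bfP,\ga}=\{g\in\Fl_y\mid\Ad(g)^{-1}\ga\in\Lie\cG_y\}.\]
We first dispose of the center of $G$, which may be wildly ramified. Let $\Fl^H_y$ denote the flag variety of $H$.

\begin{lem}\label{lem:adjoint}
Either $X_{\bfP,\ga}$ is empty, or it is the inverse image of $\Fl^H_{y,\ga_{\ad},0}$ under $\Fl_y\to\Fl^H_y$.
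\end{lem}
\begin{proof}
We may take $y\in\cA$. Let $\fp=\Lie\cG_y$ and let $\fq\supset\fp$ be the inverse image of $\fh_{y,0}$ in $\fg$. These differ only in their components in $\Lie T$. It suffices to show that two $G(F)$-conjugate elements of $\fq$ are congruent modulo $\fp$.

For $g\in G(F)$, the map $h\mapsto ghg^{-1}h^{-1}$ factors through a morphism $c_g\colon H\to G$, and $dc_g(X_{\ad})=\Ad(g)X-X$. If $g\in\bfP$, then $c_g$ maps $\cH_y(\cO)$ into $\bfP$, because $\cH_y(\cO)$ normalizes $\bfP$. So $c_g$ extends to a morphism $\cH_y\to\cG_y$, and $\bfP$ acts trivially on $\fq/\fp$.

Since $G(F)=\bfP N(F)\bfP$, it remains to treat $X\in\fq$ and $n\in N(F)$ with $\Ad(n)X\in\fq$. The map $c_n$ restricts to a homomorphism $T_{\ad}\to T$, which extends to the connected N\'eron models. Hence the component of $\Ad(n)X-X$ in $\Lie T$ lies in $\fp$. So do its root components.
\end{proof}

\begin{defn}
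An element $\ga\in\fg$ is \emph{equivalued of depth $s$} if it lies in the Lie algebra of a maximal torus $T_\ga$ over $\overline F$, with $\val d\alpha(\ga)=s$ for all roots $\alpha$ and $\val d\chi(\ga)\ge s$ for all characters $\chi$ of $T_\ga$. The torus $T_\ga$ is then the connected centralizer of $\ga$ and is defined over $F$. We call $\ga$ \emph{relatively tame} if $T_\ga$ lies in a Borel subgroup defined over a tame extension of $F$.
\end{defn}
If $G$ is tamely ramified, relative tameness says that $T_\ga$ splits over a tame extension, which is the condition in \cite{Chi26}. If $G$ is wildly ramified, no maximal torus satisfies the latter condition. Both properties in the definition pass from $\ga$ to $\ga_{\ad}$.

\begin{prop}\label{prop:equivalued}
Let $\ga\in\fh$ be equivalued of depth $s$ and relatively tame. Then there is a point $x$ of the building of $H$ such that $\ga\in\fh_{x,s}$ and $\bar\ga\in\fh_x(s)$ is good.
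\end{prop}
\begin{proof}
Let $F'/F$ be a finite tame extension, with Galois group $\Gamma$, over which $T_\ga$ lies in a Borel subgroup. We mark objects over $F'$ with a prime. The torus $T_\ga$ becomes the centralizer of a maximal split torus $S'$. The apartment of $S'$ is $\Gamma$-stable, so it contains a fixed point $x$. By Lemma \ref{lem:descent}, $x$ lies in the building over $F$ and $\ga\in\fh\cap\fh'_{x,s}=\fh_{x,s}$. On each root space of $S'$ the operator $\ad\ga$ is multiplication by a scalar $d\alpha(\ga)$ of valuation $s$; see \S\ref{subsec:roots}. Hence $[\fh'_x(r),\bar\ga]$ contains all the weight spaces of nonzero weight in $\fh'_x(s+r)$.

Since $p\nmid|\Gamma|$, averaging over $\Gamma$ gives $k$-linear surjections $q\colon\fh'_x(r)\to\fh_x(r)$ that commute with $\cH_x(\cO)$ and with $\ad\bar\ga$. Suppose that $\xi\in\fh_x(s+r)^*$ is unstable and vanishes on $[\fh_x(r),\bar\ga]$. Then $\xi\circ q$ vanishes on $[\fh'_x(r),\bar\ga]$, so it is fixed by a maximal torus of $\sH'_x$. It is $\sH'_x$-unstable, because $\cH_x(\cO)\subset\cH'_x(\cO')$. By Lemma \ref{lem:closed} it is zero, and so is $\xi$.
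\end{proof}

Recall from \cite{St} that the \emph{torsion primes} for $G$ are the divisors of the order of $\pi_1(G_{\mathrm{der}})$, together with $2$ if there is a factor not of type $A$ or $C$, with $3$ if there is a factor of type $E$ or $F$, and with $5$ if there is a factor of type $E_8$.

\begin{prop}\label{prop:automatic}
Every equivalued $\ga\in\fg$ is relatively tame in each of the following cases:
\begin{enumerate}
\item[(a)] $G$ is tamely ramified and $p$ is not a torsion prime for $G$;
\item[(b)] $G$ is essentially tame and $p$ is not a torsion prime for $H$.
\end{enumerate}
Case \textup{(b)} includes every $G$ when $p\ge5$ is very good for $G$.
\end{prop}
\begin{proof}
We may assume that $G$ is not a torus. Put $c=d\alpha(\ga)$ for some root $\alpha$. The element $c^{-1}\ga$ reduces to an element $Y\in X_*(T_\ga)\otimes k$ on which no root vanishes. For $\tau$ in the wild inertia group, $\tau(c)/c$ reduces to $1$, so $\tau$ fixes $Y$. In case (a), wild inertia acts on $X_*(T_\ga)$ through the Weyl group. By \cite[Theorem 3.14]{St}, semisimple elements of the Lie algebra of a reductive group have connected centralizers when the characteristic is not a torsion prime. Applied to the split form of $G$ over $k$, this shows that $Y$ has trivial stabilizer in the Weyl group. So $T_\ga$ splits over a tame extension.

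In case (b), apply (a) to the component of $\ga_{\ad}$ in each $H_i$. If $F^t$ is the maximal tame extension of $F$, that of $F_i$ is $F_iF^t$. Over $F^t$, the image of $T_\ga$ in $H$ is therefore a product of Weil restrictions of split maximal tori of the factors, and it lies in a Borel subgroup.
\end{proof}

\begin{prop}\label{prop:stable}
Suppose that $G$ is essentially tame and $p$ is good for $G$. Then every stable vector $\bar\ga$ for $\sH_x$ in $\fh_x(s)$ is good.
\end{prop}
\begin{proof}
The spaces $\fh_x(r)$ and the group $\sH_x$ are the products of their analogues for the $H_i$ over $F_i$. So we may assume that $G=H$ is absolutely simple and tame, and that $x\in\cA$. By stability, the gradients of the affine roots with $\psi(x)=s$ lie in no closed half-space. They therefore span $X^*(S)_\bbQ$ and satisfy a linear relation with positive rational coefficients. It follows that $s$ and $x$ are rational. In the identification of Lemma \ref{lem:grading}, a linear form on $\fh_x(s+r)$ that vanishes on $[\fh_x(r),\bar\ga]$ becomes a homogeneous element of $\fl^*$ that vanishes on $[\fl,\bar\ga]$. Now apply Lemma \ref{lem:stable}.
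\end{proof}

\begin{cor}\label{cor:ASF}
Let $G$ be any connected reductive group over $F$, let $\bfP$ be a parahoric subgroup and let $\ga\in\fg$. Then $X_{\bfP,\ga}$ has a Hessenberg paving, and hence pure cohomology, in each of the following cases:
\begin{enumerate}
\item $\ga$, or just $\ga_{\ad}$, is equivalued of depth $s\ge0$ and relatively tame;
\item $\ga$ is equivalued of depth $s\ge0$, and $G$ is as in Proposition \ref{prop:automatic};
\item $G$ is essentially tame, $p$ is good, and $\ga_{\ad}\in\fh_{x,s}$ has stable image in $\fh_x(s)$ for some $x$ and some $s\ge0$.
\end{enumerate}
\end{cor}
\begin{proof}
By the three propositions, Theorem \ref{thm:main} applies to $\Fl^H_{y,\ga_{\ad},0}$. Each piece of the resulting paving lies in a single connected component of $\Fl^H_y$. The map $\Fl_y\to\Fl^H_y$ sends each connected component isomorphically onto a connected component, both being perfect flag varieties of the simply connected cover of $H$ (cf.\ \cite[\S6]{PR} and \cite[\S1.4]{Zhu}). So the paving pulls back to $\Fl_y$, and Lemma \ref{lem:adjoint} finishes the proof.
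\end{proof}

\section{An impure equivalued affine Springer fiber}\label{sec:counter}
\subsection{Statement of the result}
In this section $p=2$.
\begin{thm}\label{thm:counter}
Suppose that $\val(2)>640$, which includes the case $\operatorname{char}F=2$. Let $G$ be the split group $\mathrm{PGSp}_{32}$ and let $\bfP=G(\cO)$. There is an equivalued element $\ga\in\fg$ of depth $20$ such that the cohomology of $X_{\bfP,\ga}$ is not pure. In particular $X_{\bfP,\ga}$ has no Hessenberg paving.
\end{thm}
For an arbitrary $F$ of residue characteristic $2$, we may apply the theorem over the tame extension $F'$ of degree $641$. This gives an example over $F$ for the group $\Res_{F'/F}\mathrm{PGSp}_{32}$. That group is tamely ramified, and its split form is root-smooth and coroot-unramified. So the tameness of $\ga$ cannot be omitted from \cite[Corollary 5.6]{Chi26} over any such field.

\subsection{The element}
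Put $\epsilon=\varpi^{20}$ and
\[f(X)=(X^2-\epsilon X)^{16}+\epsilon^{30}(X^2-\epsilon X)+\varpi^{11},\qquad R=\cO[X]/(f).\]
Let $Y=X^2-\epsilon X$. The subring $R_0=\cO[Y]$ has basis $1,Y,\dots,Y^{15}$, and $R=R_0\oplus R_0X$. Let $\tau\colon R_0\to\cO$ be the coefficient of $Y^{15}$. Then
\[\langle a+bX,a'+b'X\rangle=\tau(ab'-a'b)\qquad(a,b,a',b'\in R_0)\]
is a perfect alternating form on $R$, which we use to define $G$ over $\cO$. Let $\ga$ be multiplication by $X$. It is $R_0$-linear with trace $\epsilon$, so $\langle\ga v,w\rangle+\langle v,\ga w\rangle=\epsilon\langle v,w\rangle$. Thus $\ga\in\mathfrak{gsp}_{32}(\cO)$. We also write $\ga$ for its image in $\fg$.

\begin{lem}
The element $\ga\in\fg$ is equivalued of depth $20$.
\end{lem}
\begin{proof}
Let $\theta$ be a root of $f$. The polynomial $f-\varpi^{11}$ is additive modulo $2$, so
\[f(\theta+\epsilon Z)\equiv\epsilon^{32}(Z^{32}+Z^{16}+Z^2+Z)\pmod 2.\]
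Since $\val(2)>\val(\epsilon^{32})$, the monic polynomial $\epsilon^{-32}f(\theta+\epsilon Z)$ is integral with separable reduction. Hence $\ga$ has $32$ distinct eigenvalues, all of whose differences have valuation $20$. Every root of $G$ is a difference of two distinct weights of the standard representation of $\mathrm{GSp}_{32}$. The roots generate the character lattice because $G$ is adjoint.
\end{proof}

The neutral component of the affine Grassmannian of $G$ parametrizes the self-dual lattices in $E=R[1/\varpi]$. Let $\cL$ be its intersection with $X_{\bfP,\ga}$, an open and closed subscheme of $X_{\bfP,\ga}$. A self-dual lattice lies in $\cL$ if and only if it is stable under $\ga-c$ for some $c\in F$. The eigenvalues of $\ga$ are integral, so any such $c$ lies in $\cO$. Thus $\cL$ is the space of self-dual $R$-stable lattices.

\subsection{Passage to equal characteristic}
We have $f\equiv X^{32}+\varpi^{11}\pmod{\varpi^{20}}$. So $E$ is a field, $\val(X)=11/32$, and $\cO_E$ has the basis $\varpi^{-\lfloor11i/32\rfloor}X^i$ for $0\le i\le31$. In particular $\varpi^{10}\cO_E\subset R$.

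Let $L\in\cL$. One of the fractional ideals $\cO_EL$ and $\cO_E$ contains the other, so $\varpi^{10}L\subset R$ or $\varpi^{10}R\subset L$. By self-duality each of these inclusions implies the other. Hence
\[\varpi^{10}R\subset L\subset\varpi^{-10}R.\]
It follows that $\cL$ is the perfect scheme of $R$-submodules of $R/\varpi^{20}R$ that equal their own orthogonal for the induced form with values in $\cO/\varpi^{20}=k[\varpi]/(\varpi^{20})$. These data do not depend on $F$, and they are unchanged if $\epsilon$ is replaced by $0$. To compute $\cL$ we may therefore take
\[\cO=k[[\varpi]],\qquad\epsilon=0,\qquad R=\cO[X]/(X^{32}+\varpi^{11}).\]
The basis $e_i=X^i$, $0\le i\le31$, then satisfies $\langle e_i,e_j\rangle=1$ if $i+j=31$, and $\langle e_i,e_j\rangle=0$ otherwise.

\subsection{A variety of Lagrangian submodules}
Let $A=k[\nu,\varpi]/(\nu^{16},\varpi^5)$ and let $A^*$ be its $k$-linear dual. We give the $A$-module $A\oplus A^*$ its standard alternating form.

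\begin{prop}\label{prop:model}
The scheme $\cL$ is the perfection of the projective variety of $A$-submodules of $A\oplus A^*$ that are Lagrangian.
\end{prop}
\begin{proof}
Put $u=e_{16}$ and $w=\varpi^5e_0$. For $v=\sum v_ie_i\in E$ the cross terms in $\langle v,\ga v\rangle$ cancel, since the characteristic is $2$. We get
\[\langle v,\ga v\rangle=v_{15}^2+\varpi^{11}v_{31}^2=\langle v,u\rangle^2+\varpi\langle v,w\rangle^2.\]
Let $L$ be self-dual and $\ga$-stable. For $v\in L$ the left side is integral. The two terms on the right, when nonzero, have valuations of different parity. So $\langle v,u\rangle$ and $\langle v,w\rangle$ are integral, and self-duality gives $u,w\in L$.

Define an endomorphism $\nu$ of $E$ by
\[\nu(v)=\ga v+\langle v,u\rangle u+\varpi\langle v,w\rangle w.\]
A self-dual lattice containing $u$ and $w$ is $\ga$-stable if and only if it is $\nu$-stable. We have $\nu e_{15}=\nu e_{31}=0$, and $\nu e_i=e_{i+1}$ for all other $i$. In particular $\nu$ is self-adjoint. So $\cL$ consists of the $\nu$-stable self-dual lattices that lie between $\Lambda=\cO[\nu]u+\cO[\nu]w$ and its dual $\Lambda^\vee$. Explicitly,
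\[\Lambda=\bigoplus_{i<16}\varpi^5\cO e_i\oplus\bigoplus_{i\ge16}\cO e_i,\qquad\Lambda^\vee=\bigoplus_{i<16}\cO e_i\oplus\bigoplus_{i\ge16}\varpi^{-5}\cO e_i.\]
The first half of $\Lambda^\vee/\Lambda$ is the free $A$-module on $e_0$. The coefficient of $\varpi^{-1}$ in $\langle\ ,\ \rangle$ identifies the second half with $A^*$. For a $\varpi$-stable subspace, the orthogonal under this $k$-valued form corresponds to the dual lattice. The proposition follows, since closed perfect subschemes of a Grassmannian are determined by their $k$-points.
\end{proof}

\subsection{Fixed points}
The model in Proposition \ref{prop:model} carries torus actions that are not visible on $R$. We exploit them through a standard consequence of localization in equivariant cohomology, in the spirit of \cite{GKM04}. All the varieties and actions below are defined over a finite field.

\begin{lem}\label{lem:fixed}
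Let $\bbG_m$ act linearly on a projective variety $Z$. If $Z$ has pure cohomology, then so does $Z^{\bbG_m}$.
\end{lem}
\begin{proof}
The spectral sequence $H^*(B\bbG_m)\otimes H^*(Z)\Rightarrow H^*_{\bbG_m}(Z)$ shows that $H^n_{\bbG_m}(Z)$ is pure of weight $n$. The complement of the fixed locus has a finite stratification by varieties $(\bbG_m/\mu_d)\times Z'$, with trivial action on $Z'$. So its equivariant cohomology with compact support vanishes in large degrees. For large $n$ we obtain
\[H^n_{\bbG_m}(Z)\cong H^n_{\bbG_m}(Z^{\bbG_m})=\bigoplus_{j\ge0}H^{n-2j}(Z^{\bbG_m})(-j),\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Suppose that $\cL$ has pure cohomology. Let $\bbG_m$ act on $A\oplus A^*$ with weights $1$ and $-1$. The fixed Lagrangian submodules are the $I\oplus I^\perp$, with $I$ an ideal of $A$. By Lemma \ref{lem:fixed}, the variety of ideals of $A$ has pure cohomology. Now grade $A$ by $\deg\nu=1$ and $\deg\varpi=3$. A second application of the lemma shows that the variety $\mathcal I$ of homogeneous ideals of $k[\nu,\varpi]$ containing $\nu^{16}$ and $\varpi^5$ has pure cohomology.

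Put $z=\nu^3$ and give $B=k[z,\varpi]$ its standard grading. Sorting degrees modulo $3$, each $I\in\mathcal I$ decomposes as $I_0\oplus\nu I_1\oplus\nu^2I_2$, with homogeneous ideals $I_0\subset I_1\subset I_2$ of $B$. Let $C\subset\mathcal I$ be the open and closed locus where all three quotients $B/I_j$ have Hilbert function $(1,2,2,2,2,1,0,\dots)$. On $C$ the three ideals coincide. Thus $C$ parametrizes the homogeneous ideals $J\subset B$ with this Hilbert function that contain the plane $\Pi=kz^5+k\varpi^5$.

For such an ideal, $J_2$ is spanned by a quadratic form $D=d_0z^2+d_1z\varpi+d_2\varpi^2$, and $J_3=DB_1$ and $J_4=DB_2$. The five-dimensional space $J_5$ contains $\Pi$ and the four-dimensional space $DB_3$. Since $D$ cannot divide both $z^5$ and $\varpi^5$, we have $J_5=DB_3+\Pi$, and $D$ divides a nonzero element of $\Pi$. Conversely, each such $D$ determines a point of $C$. So $J\mapsto[D]$ is an injective morphism from the projective variety $C$ to $\mathbb P^2$, and hence a universal homeomorphism onto its image.

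Let $\zeta\in k$ be a primitive fifth root of unity. The quadratic divisors of the nonzero elements of $\Pi$ are the nonzero forms $(az-b\varpi)(az-\zeta^jb\varpi)$ with $a,b\in k$ and $j=1,2$. The image of $C$ is therefore the union of the two smooth conics
\[d_1^2=(\zeta+\zeta^{-1})\,d_0d_2\qquad\text{and}\qquad d_1^2=(\zeta^2+\zeta^{-2})\,d_0d_2.\]
The two constants are distinct and nonzero, so the conics meet in exactly the two points $[z^2]$ and $[\varpi^2]$. By the Mayer--Vietoris sequence, $H^1(C)$ is one-dimensional of weight $0$. This contradicts the purity of $H^*(\mathcal I)$.
\end{proof}

\begin{rem}
The same example shows that $p$ must be assumed good in Corollary \ref{cor:ASF}(3). For $F=k((\varpi))$ and $\epsilon=0$, the element $\ga$ is a sum of simple root vectors and $\varpi^{11}$ times a lowest root vector. Let $x$ be the point where all the simple roots take the value $11/32$. Then $\ga\in\fh_{x,11/32}$, the group $\sH_x$ is a torus, and the weights of $\bar\ga$ are the simple roots and the lowest root. So $\bar\ga$ is stable.
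\end{rem}

\end{document}
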